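\documentclass{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\def\p{\partial}
\def\Pf{{\rm Pf}\,}
\def\sgn{{\rm sgn}}
\def\ch{{\rm ch}}
\def\W{\hat{\mathcal W}}
\def\la{\langle}
\def\ra{\rangle}

\title{\bf Closed form of all spin cut-and-join operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a closed normal-ordered formula, in the time variables, for the spin cut-and-join operator of an arbitrary odd partition. It is the ordinary sum over permutations with one Pfaffian inserted in each term. We also write these operators as a single product in terms of the Casimir operators, and prove that this expression is itself a cut-and-join formula in anticommuting variables. As an application, we count square-tiled surfaces with given cylinders by spin parity, and split the $m$-cylinder contribution to the volume of $\mathcal H(2g-2)$ into its even and odd parts.
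\end{abstract}

\section{Introduction}

Adding a ramification point of type $\Delta$ to a covering acts on generating functions of Hurwitz numbers by a differential operator, the cut-and-join operator $\hat W_\Delta$ \cite{GJ,MMN}. Its eigenfunctions are the Schur polynomials. For every $\Delta$ it can be written directly in the time variables $p_a$, as a sum over permutations (formula (\ref{ord}) below). Descriptions of this kind go back to \cite{GPS}; see \cite{Th} for recent work.

For the spin Hurwitz numbers \cite{EOP,Gun}, the corresponding operators are defined by their spectrum \cite{MMNspin}:
\begin{equation}\label{def}
\W_\Delta Q_R=\Phi_R(\Delta)\,Q_R .
\end{equation}
Here $Q_R$ are the Q-Schur polynomials and $\Phi_R(\Delta)$ are normalized characters of the Sergeev group. Mironov, Morozov and Zhabin \cite{MMZ1} expressed $\W_\Delta$ as a sum of shifted Q-Schur polynomials of the Casimir operators, weighted by characters. This gives an algorithm, which has to be run, and its output normal ordered, for each $\Delta$ separately. They did so for $|\Delta|\le3$. In \cite{MMZ2} they found a realization of $\W_\Delta$ by supermatrices, related to the Capelli identities of \cite{Naz,KM}. The passage from supermatrices to times is again made case by case, for $\Delta=[1^k]$ and $[3]$. General formulas in times are known for the Casimir operators themselves, i.e.\ for the completed cycles \cite{MMNO,GKL}, and they underlie the tropical theory of completed cycles in \cite{CH}. We know of no such formula for $\W_\Delta$.

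Here we replace the algorithm by its answer. The results are as follows.
\begin{itemize}
\item The main result is formula (\ref{main}), the normal-ordered form of $\W_\Delta$ for every $\Delta$. It contains no characters and no symmetric functions. Each summand carries a Pfaffian equal to $\pm$ an explicit power of $2$.
\item Formula (\ref{cas}) expresses $\W_\Delta$ through the Casimir operators as a coefficient of one product. For one-row $\Delta$ it is due to Ivanov \cite{Iv06}. Its counterpart for ordinary characters is in \cite{RS}, and a relation between ordinary and spin characters is in \cite{MS}.
\item Formula (\ref{odd}) explains the connection with the Casimir operators. Cutting and joining can also be done in anticommuting times, and there it is diagonal in the basis of monomials.
\item Formulas (\ref{N}), (\ref{Nmin}) and (\ref{vol}) apply this to square-tiled surfaces. The last one refines Yakovlev's count \cite{Yak} by spin parity.
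\end{itemize}
The tools are classical: the double cover of the symmetric group inside a Clifford algebra, and Schur's theorem on its characters. The link between lifts of permutations and spin parity is due to Serre \cite{Serre} and to Eskin, Okounkov and Pandharipande \cite{EOP}.

Section 2 recalls the ordinary case in a form that we reuse. Sections 3, 4 and 5 prove the three operator formulas, and section 6 contains the application. A sign needed there is computed in Appendix A.

\section{Ordinary cut-and-join operators}

\subsection{Notation}

\begin{itemize}
\item $\Delta=[k_1,\dots,k_l]$ is a partition of $k$, and $\delta\in S_k$ is a fixed permutation of cycle type $\Delta$. The order of its centralizer is $z_\Delta$.
\item $l(\cdot)$ is the number of parts of a partition, or of cycles of a permutation. We write $c\in\sigma$ if $c$ is a cycle of $\sigma$. Permutations are composed from right to left.
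\item $p_\rho=\prod_{C\in\rho}p_{|C|}$ for a permutation $\rho$, and $\p_a=\p/\p p_a$.
\item For $a=(a_1,\dots,a_k)\in\mathbb Z_{>0}^k$ and a cycle $c$, we put $a(c)=\sum_{i\in c}a_i$.
\end{itemize}

\subsection{Marked points}\label{marks}

An injection $\iota:\{1,\dots,k\}\to\{1,\dots,n\}$ transports $\delta$ to a permutation $\delta_\iota\in S_n$. The ordinary operator is multiplication by a sum of these permutations \cite{IK,MMN}:
\[
\hat W_\Delta\,p_\rho=\frac1{z_\Delta}\sum_\iota p_{\delta_\iota\rho},\qquad \rho\in S_n .
\]
Call the points $\iota(i)$ marked. Start at $\iota(i)$ and apply $\rho$ until a marked point is reached. Let this take $a_i$ steps and end at $\iota(\sigma(i))$. This defines $\sigma\in S_k$ and $a\in\mathbb Z_{>0}^k$, with three properties.
\begin{enumerate}
\item The cycles of $\rho$ that contain marked points correspond to the cycles $c\in\sigma$, and have lengths $a(c)$.
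\item The cycles of $\delta_\iota\rho$ that contain marked points correspond to the cycles $c\in\delta\sigma$, and have lengths $a(c)$. The other cycles are the same as in $\rho$.
\item An injection with given $(\sigma,a)$ is a choice of distinct cycles of $\rho$ of lengths $a(c)$, $c\in\sigma$, with a starting point on each. These choices are enumerated by $\prod_{c\in\sigma}a(c)\p_{a(c)}$ acting on $p_\rho$.
\end{enumerate}
Therefore
\begin{equation}\label{ord}
\hat W_\Delta=\frac1{z_\Delta}\sum_{\sigma\in S_k}\ \sum_{a\in\mathbb Z_{>0}^k}\ \prod_{c\in\delta\sigma}p_{a(c)}\prod_{c\in\sigma}a(c)\p_{a(c)} .
\end{equation}

\section{Spin cut-and-join operators via Casimir operators}

\subsection{Basic objects}

From now on all parts of $\Delta$ are odd, $R$ is a strict partition of $n$, and only $p_a$ with odd $a$ occur. We use the normalization of \cite{MMZ1}, so that $Q_R$ is $2^{-l(R)/2}$ times the polynomial of \cite[III.8]{Mac}. The characters $\Psi_R(\nu)$, labeled by odd partitions $\nu$ of $n$, satisfy
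\begin{equation}\label{frob}
Q_R=\sum_\nu\frac{\Psi_R(\nu)}{z_\nu}\,p_\nu,\qquad 2^{l(\nu)}p_\nu=\sum_R\Psi_R(\nu)\,Q_R .
\end{equation}
The eigenvalues in (\ref{def}) are zero for $n<k$, and for $n\ge k$ they are
\begin{equation}\label{Phi}
\Phi_R(\Delta)=\frac2{z_\Delta}\,\frac{n!}{(n-k)!}\,\frac{\Psi_R([\Delta,1^{n-k}])}{\Psi_R([1^n])}.
\end{equation}
The Casimir operator $\hat{\mathcal C}_j$, with $j$ odd, multiplies $Q_R$ by $\mathcal C_j(R)=\sum_iR_i^j$. It is known that $\Phi_R(\Delta)$ is a polynomial in the $\mathcal C_j(R)$ \cite{Iv04,MMZ1}.

\subsection{The closed formula}

For odd $a$ put
\[
r_a(u,x)=\frac{(u+x)(u-a-x)}{(u-x)(u-a+x)}=1-\frac{2ax}{(u-x)(u-a+x)},\qquad
\omega_a(u)=-\frac{2u-a}{4a}\prod_{j=1}^{a-1}(u-j).
\]
Then, for every $\Delta$,
\begin{equation}\label{cas}
\boxed{\begin{aligned}
\W_\Delta=\frac{2^{1+l-k}}{z_\Delta}\,[u_1^{-1}\cdots u_l^{-1}]\ &\prod_{\alpha}\omega_{k_\alpha}(u_\alpha)\prod_{\alpha<\beta}\frac{r_{k_\alpha}(u_\alpha,u_\beta-k_\beta)}{r_{k_\alpha}(u_\alpha,u_\beta)}\\
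&\times\exp\sum_\alpha\sum_{j\ \rm odd}\frac{2\hat{\mathcal C}_j}{j}\Big(u_\alpha^{-j}-(u_\alpha-k_\alpha)^{-j}\Big)
\end{aligned}}
\end{equation}
The brackets extract a coefficient of the expansion in the region $|u_1|\gg\dots\gg|u_l|\gg1$.

\paragraph{Proof.} On $Q_R$ the exponential equals $\prod_{\alpha,i}r_{k_\alpha}(u_\alpha,R_i)$. For a fixed number $N$ of rows, the eigenvalues of both sides are polynomials in $x_i=R_i$. So we may assume that all rows, and all differences of rows, exceed $k$.

Let $D_a=\frac a2\p_a$. By (\ref{frob}) and (\ref{Phi}),
\[
\Phi_R(\Delta)=\frac{2^{1+l-k}}{z_\Delta}\,\frac{D_{k_1}\cdots D_{k_l}Q_R}{Q_R}\bigg|_{p_1=1/2,\ p_3=p_5=\dots=0}.
\]
The polynomial $2^{N/2}Q_R$ is the coefficient of $\prod_i w_i^{R_i}$ in
$\prod_{i<j}\frac{w_i-w_j}{w_i+w_j}\exp\sum_{i,a}\frac2ap_aw_i^a$. Its value at the above point is
\[
d(x)=\prod_i\frac1{x_i!}\prod_{i<j}\frac{x_i-x_j}{x_i+x_j}
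\]
(see \cite[III.8]{Mac} for both facts). Hence $D_a$ acts as $\sum_iT_i^a$, where $T_i$ lowers $x_i$ by one. The ratio above is thus $\mathcal A_{k_l}\cdots\mathcal A_{k_1}1$, where
\[
\mathcal A_a=d^{-1}\sum_iT_i^a\,d=\sum_ix_i(x_i-1)\cdots(x_i-a+1)\prod_{j\ne i}r_a(x_i,x_j)\ T_i^a .
\]

Let $\varrho(x)=\prod_{\alpha<\beta}r_{k_\alpha}(u_\alpha,x)$ for a fixed $\beta$. This is a series in the $u_\alpha^{-1}$ whose coefficients are polynomials in $x$, and $\varrho(x)\varrho(-x)=1$. Consider
\[
F(u)=\omega_a(u)\,\frac{\varrho(u-a)}{\varrho(u)}\prod_jr_a(u,x_j).
\]
For generic $x$, its only finite poles are the simple poles at $x_i$ and $a-x_i$. Since $a$ is odd, $F(a-u)=-F(u)$, so the residues at these two points are equal. Moreover, the residue of $\omega_a(u)r_a(u,x_i)$ at $x_i$ is $\frac12x_i(x_i-1)\cdots(x_i-a+1)$. Summing the residues gives
\[
\mathcal A_a\prod_i\varrho(x_i)=\prod_i\varrho(x_i)\cdot[u^{-1}]F(u).
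\]
Apply this with $a=k_\beta$ and $u=u_\beta$, for $\beta=1,\dots,l$ in turn. The result is (\ref{cas}). \hfill$\square$

\subsection{One-row diagrams}

For $\Delta=[k]$ with $k=2g-1$, the coefficient can be extracted completely:
\begin{equation}\label{V}
\begin{gathered}
\Phi_R([k])=\frac{2^{2-k}}k\sum_{m\ge1}\ \sum_{i_1<\dots<i_m}V(R_{i_1},\dots,R_{i_m}),\\
V(L_1,\dots,L_m)=(-2k)^{m-1}L_1\cdots L_m\,[w^{g-m}]\,\frac{\prod_{j=1}^{g-1}\big(1+j(k-j)w\big)}{\prod_{i=1}^m\big(1+L_i(k-L_i)w\big)} .
\end{gathered}
\end{equation}
To see this, put $U=u(u-k)$. Then
\[
r_k(u,L)=1-\frac{2kL}{U+L(k-L)},\qquad \prod_{j=1}^{k-1}(u-j)=\prod_{j=1}^{g-1}\big(U+j(k-j)\big).
\]
Now expand the product over the rows of $R$, and use $[u^{-1}](2u-k)G(U)=2[U^{-1}]G(U)$.

\section{Explicit expression for all spin $\mathcal W$-operators}

\subsection{The normal form}

Let $\sigma\in S_k$, and let $a\in\mathbb Z_{>0}^k$ have odd $a(c)$ for all $c\in\sigma$. Define two $k\times k$ matrices by
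\[
A_{i,\delta^j(i)}=(-1)^{j-1},\qquad B_{i,\sigma^j(i)}=(-1)^{a_i+a_{\sigma(i)}+\dots+a_{\sigma^{j-1}(i)}} .
\]
In each case $j$ is positive and less than the length of the cycle through $i$. All other entries are zero. Both matrices are skew-symmetric. Put
\begin{equation}\label{P}
\mathcal P(\sigma,a)=\sum_{I}\Pf A_I\ \Pf B_I=(-1)^{k(k-1)/2}\,\Pf\begin{pmatrix}A&1\\-1&-B\end{pmatrix}.
\end{equation}
Here $I$ runs over the subsets of $\{1,\dots,k\}$ of even size, $A_I$ and $B_I$ are principal submatrices, and the empty set contributes $1$. The second form is the standard expansion of a block Pfaffian. The main result is
\begin{equation}\label{main}
\boxed{\ \W_\Delta=\frac{2^{1+l-k}}{z_\Delta}\sum_{\sigma\in S_k}\ \sum_a\ \mathcal P(\sigma,a)\prod_{c\in\delta\sigma}p_{a(c)}\prod_{c\in\sigma}a(c)\p_{a(c)}\ }
\end{equation}
The sum is over {\it admissible} $a\in\mathbb Z_{>0}^k$, i.e.\ those with $a(c)$ odd for all cycles $c$ of $\sigma$ and of $\delta\sigma$. For such $a$,
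\begin{equation}\label{mod}
\mathcal P(\sigma,a)=\pm\,2^{(k-l+l(\delta\sigma)-l(\sigma))/2}.
\end{equation}
The proof occupies the next three subsections.

\subsection{Lifts of permutations}

Take the real Clifford algebra with generators $\gamma_1,\dots,\gamma_n$ and relations $\gamma_i\gamma_j+\gamma_j\gamma_i=0$ for $i\neq j$, $\gamma_i^2=1$. Let $\gamma_I$ be the increasing product over a subset $I$, and $\la x\ra$ the scalar part of $x$. A permutation $\rho$ acts on the algebra by relabeling, $x\mapsto\rho(x)$.

The elements $-1$ and $\tau_{ij}=(\gamma_i-\gamma_j)/\sqrt2$ generate a double cover $\widetilde S_n$ of $S_n$, in which $\tau_{ij}$ lies over the transposition $(ij)$. If $s$ lies over $\rho$, and $x$ has parity $|x|$, then
\begin{equation}\label{conj}
sxs^{-1}=\sgn(\rho)^{|x|}\rho(x).
\end{equation}

The cycle $(1\,2\dots e)$ has the lift $\tau_{12}\tau_{23}\cdots\tau_{e-1,e}$. A scalar term of this product cannot use $\gamma_1$. It must therefore take $\gamma_2$ from the first two factors, $\gamma_4$ from the next two, and so on. Hence the scalar part is $\pm2^{(1-e)/2}$ for odd $e$, and zero for even $e$. Consequently, the lifts of a permutation with an even cycle have zero scalar part. A permutation $\rho$ with only odd cycles has a unique lift $\tilde\rho$ such that
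\begin{equation}\label{scal}
\la\tilde\rho\ra=2^{(l(\rho)-n)/2}.
\end{equation}

This lift is a Gaussian element:
\begin{equation}\label{gauss}
\tilde\rho=\la\tilde\rho\ra\sum_I\Pf(B^\rho_I)\,\gamma_I,\qquad B^\rho_{i,\rho^j(i)}=(-1)^j,
\end{equation}
with the same convention on $j$ and on the other entries as before. Indeed, let $x$ be the sum in (\ref{gauss}), and define a linear map by $b(\gamma_i)=\sum_jB^\rho_{ij}\gamma_j$. Under the usual identification with the exterior algebra, $x$ is the exponential of $\sum_{i<j}B^\rho_{ij}\gamma_i\wedge\gamma_j$. So for every vector $\gamma$,
\[
\gamma x=\big((1+b)\gamma\big)\wedge x,\qquad x\gamma=\big((1-b)\gamma\big)\wedge x .
\]
On a cycle of odd length $e$ we have $1+b=\sum_{j=0}^{e-1}(-\rho)^j$. Thus $(1+b)(1+\rho)=2$, that is, $(1+b)\rho=1-b$. It follows that $x\gamma=\rho(\gamma)x$. By (\ref{conj}), $\tilde\rho^{-1}x$ is even and central, hence a scalar. Comparing scalar parts proves (\ref{gauss}).

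\subsection{Cut-and-join property}\label{cj}

Let $\mathcal T_n$ be the complex group algebra of $\widetilde S_n$, with the central element $-1$ identified with the number $-1$. We use Schur's theorem in the following form (\cite{Schur}, \cite[Theorem 8.7]{HH}, \cite{St}).

Each strict partition $R$ of $n$ labels a $\mathcal T_n$-module $M_R$, with character $\chi_R$. It is irreducible if $n-l(R)$ is even. Otherwise it is the sum of two irreducible modules that differ by the sign character.
\begin{enumerate}
\item[(a)] $\chi_R$ vanishes on lifts of permutations with an even cycle. If $\rho$ has odd cycle type $\nu$, then
\[
\chi_R(\tilde\rho)/\chi_R(1)=2^{(n-l(\nu))/2}\,\Psi_R(\nu)/\Psi_R([1^n]).
\]
\item[(b)] For odd $n-l(R)$, let $J_R$ be $+1$ on one summand and $-1$ on the other. For even $n-l(R)$, let $J_R$ be an involution of $M_R$ with $J_Rs=\sgn(s)\,sJ_R$. Then the difference character ${\rm tr}(J_Rs)$ is non-zero exactly when $s$ lies over a permutation of cycle type $R$.
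\end{enumerate}

Define an element of $\mathcal T_n$ and a linear map on $\mathcal T_n$ by
\begin{equation}\label{Z}
Z_\Delta=\frac{2^{1+(l-k)/2}}{z_\Delta}\sum_\iota\widetilde{\delta_\iota},\qquad \ch(s)=\la s\ra\,p_\rho\quad\text{for $s$ over $\rho$}.
\end{equation}
Conjugation preserves scalar parts, so $Z_\Delta$ is central. It is also even, so it acts on $M_R$ by a single scalar. There are $n!/(n-k)!$ injections, so by (a) this scalar is exactly (\ref{Phi}). Next, (a), (\ref{frob}) and (\ref{scal}) give
\[
\ch(x)=2^{-n}\sum_R\Psi_R([1^n])\,\frac{\chi_R(x)}{\chi_R(1)}\,Q_R .
\]
Therefore
\begin{equation}\label{inter}
\W_\Delta\,\ch(x)=\ch(Z_\Delta x).
\end{equation}

{\it Remark.} This is the cut-and-join property asked for in \cite{MMZ1}; compare \cite{Gun,GKL,MMZ2}. The sums $K_\nu=\sum\la\tilde\rho\ra\tilde\rho$, over $\rho$ of odd type $\nu$, form a basis of the even center of $\mathcal T_n$. If $Z_\Delta K_\nu=\sum_\mu c^\mu_{\Delta\nu}K_\mu$, then (\ref{inter}) says that $\W_\Delta$ has the matrix $c^\mu_{\Delta\nu}$ in the basis $2^{l(\nu)}p_\nu/z_\nu$.

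\subsection{Proof of the normal form}

Apply (\ref{inter}) to $x=\tilde\rho$:
\[
\W_\Delta\,p_\rho=\frac{2^{1+l-k}}{z_\Delta}\sum_\iota\frac{\la\widetilde{\delta_\iota}\,\tilde\rho\ra}{\la\widetilde{\delta_\iota}\ra\la\tilde\rho\ra}\ p_{\delta_\iota\rho}.
\]
Expand both lifts by (\ref{gauss}). Only subsets of marked points contribute to $\widetilde{\delta_\iota}$. On the marked points, $B^{\delta_\iota}$ restricts to $-A$. Likewise $B^\rho$ restricts to $B$, since it takes $a_i+\dots+a_{\sigma^{j-1}(i)}$ steps to go from $\iota(i)$ to $\iota(\sigma^j(i))$. Since $\gamma_I^2=(-1)^{|I|/2}$ for even $|I|$, we obtain
\begin{equation}\label{ratio}
\frac{\la\widetilde{\delta_\iota}\,\tilde\rho\ra}{\la\widetilde{\delta_\iota}\ra\la\tilde\rho\ra}=\sum_I\Pf A_I\,\Pf B_I=\mathcal P(\sigma,a).
\end{equation}
The product $\widetilde{\delta_\iota}\tilde\rho$ is a lift of $\delta_\iota\rho$. Hence (\ref{ratio}) vanishes if some cycle of $\delta\sigma$ has even $a(c)$. Otherwise (\ref{scal}) gives (\ref{mod}), because $l(\delta_\iota\rho)-l(\rho)=l(\delta\sigma)-l(\sigma)$. The weight of $\iota$ thus depends only on $(\sigma,a)$, and the three properties in section \ref{marks} yield (\ref{main}). \hfill$\square$

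\subsection{Signs and the first example}

Suppose that $\delta$ and $\sigma$ generate a group with $o$ orbits. The total genus $g$ of the corresponding covering is defined by $l+l(\sigma)+l(\delta\sigma)-k=2o-2g$. The sign in (\ref{mod}) depends only on $a$ mod $2$, and
\begin{equation}\label{avg}
\text{its average over the admissible classes $a$ mod $2$ equals }2^{-g}.
\end{equation}
In particular, every term of genus zero in (\ref{main}) is positive, in agreement with \cite{Serre}.

To prove this, sum $\mathcal P$ over all $2^{k-l(\sigma)}$ classes with odd $a(c)$ for $c\in\sigma$. If $\sigma(i)=i$, the $i$-th row of $B$ vanishes. If not, changing the parities of $a_i$ and $a_{\sigma^{-1}(i)}$ changes the sign of the $i$-th row and column of $B$ and nothing else. So only $I=\emptyset$ survives, and the sum is $2^{k-l(\sigma)}$. In particular, admissible classes exist.

They are the solutions of a linear system over $\mathbb Z/2$. Its matrix is the incidence matrix of a graph with $k$ edges, $o$ components, and the cycles of $\sigma$ and $\delta\sigma$ as vertices. So there are $2^{k-l(\sigma)-l(\delta\sigma)+o}$ admissible classes. Dividing the sum by this number and by $|\mathcal P|$ gives (\ref{avg}).

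As an example, take $\Delta=[3]$ and $\delta=(123)$. Then $\mathcal P=1+B_{12}+B_{23}+B_{31}$. For admissible $a$, it equals $1$ for $\sigma={\rm id}$, $4$ for $\sigma=\delta^{-1}$, and $2$ for a transposition. For $\sigma=\delta$ it equals $2$ if exactly one $a_i$ is odd, and $-2$ if all three are. With $a_1+a_2+a_3=2j+1$, these two cases occur $3\binom j2$ and $\binom{j+1}2$ times. Hence, with all indices odd,
\[
\begin{aligned}
\W_{[3]}={}&\frac16\sum abc\,p_{a+b+c}\,\p_a\p_b\p_c+\frac23\sum(a+b+c)\,p_ap_bp_c\,\p_{a+b+c}\\
&+\frac12\sum_{a+b=c+d,\ a\ne c}cd\,p_ap_b\,\p_c\p_d+\sum\frac{a(a-1)(a-5)}{12}\,p_a\p_a .
\end{aligned}
\]
This is the operator found in \cite{MMNspin,MMZ1}.

\section{Cut-and-join operators in anticommuting times}

\subsection{Ordered lifts}

The lifts of an arbitrary permutation can be distinguished in a second way. Let $\int x$ denote the coefficient of $\gamma_1\cdots\gamma_n$ in $x$. Order the cycles of $\rho$ as $C=(C_1,\dots,C_m)$, and pick $j_i\in C_i$.

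A lift $s$ of $\rho$ is, up to sign, a product of $n-m$ vectors $\tau_{ij}$ that form a path through each cycle. So $\int s\,\gamma_{j_1}\cdots\gamma_{j_m}$ is a determinant. It equals $\pm2^{(m-n)/2}$, does not depend on the choice of the $j_i$, and is antisymmetric in the cycles. We denote by $[\rho;C]$ the lift for which it is positive.

Since $\int v(x)=\sgn(v)\int x$ for $v\in S_n$, we have $v([\rho;C])=\sgn(v)[v\rho v^{-1};vC]$. By (\ref{conj}), a lift $t$ of $v$ therefore satisfies
\begin{equation}\label{conj2}
t\,[\rho;C]\,t^{-1}=\sgn(v)^{n-m+1}\,[v\rho v^{-1};vC].
\end{equation}

Introduce anticommuting times $\theta_a$ for {\it all} $a\ge1$. Let $\p'_a$ be the left derivative in $\theta_a$, and put $\theta_R=\theta_{R_1}\theta_{R_2}\cdots$. The antisymmetry just noted makes the following linear map on $\mathcal T_n$ well defined:
\[
\ch'\big([\rho;C]\big)=2^{(m-n)/2}\,\theta_{|C_1|}\cdots\theta_{|C_m|}.
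\]

\subsection{The Casimir formula as a cut-and-join formula}

For each $\sigma\in S_k$, fix an order $c_1,\dots,c_m$ of its cycles and an order $c'_1,\dots,c'_{m'}$ of the cycles of $\delta\sigma$. Define a sign by $\tilde\delta\,[\sigma;c]=\eta(\sigma)\,[\delta\sigma;c']$. Let $\W'_\Delta$ be the right-hand side of (\ref{cas}) with $\hat{\mathcal C}_j=\sum_{a\ge1}a^j\theta_a\p'_a$, so that $\W'_\Delta\theta_R=\Phi_R(\Delta)\theta_R$. Then
\begin{equation}\label{odd}
\boxed{\ \W'_\Delta=\frac2{z_\Delta}\sum_{\sigma\in S_k}\eta(\sigma)\,2^{(l-k+m'-m)/2}\sum_{a\in\mathbb Z_{>0}^k}\theta_{a(c'_1)}\cdots\theta_{a(c'_{m'})}\ a(c_m)\p'_{a(c_m)}\cdots a(c_1)\p'_{a(c_1)}\ }
\end{equation}
In particular, all terms on the right that change the set of cycle lengths cancel. The two formulas (\ref{main}) and (\ref{odd}) describe the same element $Z_\Delta$, acting in what physicists call the Neveu--Schwarz and Ramond sectors.

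\paragraph{Proof.} The coefficient of $\theta_R$ in $\ch'(x)$ is a linear function of $x$, supported on lifts of permutations of type $R$. By (\ref{conj2}), conjugation by $t$ multiplies it by $\sgn(t)^{n-l(R)+1}$. The non-zero function ${\rm tr}(J_Rx)$ from (b) has the same support and the same conjugation law, so the two are proportional. Since $Z_\Delta$ acts on $M_R$ by $\Phi_R(\Delta)$, we get
\begin{equation}\label{inter2}
\W'_\Delta\,\ch'(x)=\ch'(Z_\Delta x).
\end{equation}

Now take $\rho\in S_n$ and an injection $\iota$ with data $(\sigma,a)$. Let $C$ and $C'$ list the cycles of $\rho$ and $\delta_\iota\rho$ that correspond to $c$ and $c'$. Let $E$ list the unmarked cycles. We claim that
\begin{equation}\label{local}
\widetilde{\delta_\iota}\,[\rho;C,E]=\eta(\sigma)\,[\delta_\iota\rho;C',E].
\end{equation}
Relabeling multiplies both ordered lifts by the same sign, so we may take $\iota(i)=i$. We use induction on $n$. The case $n=k$ is the definition of $\eta$. Let $n>k$.

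If $\rho(n)=n$, move the cycle $\{n\}$ to the end of $E$, which changes both sides by the same sign. Deleting it then changes neither lift.

If $\rho(n)\neq n$, write $\rho=\rho_0\cdot(j\,n)$, where $j=\rho^{-1}(n)$ and $\rho_0\in S_{n-1}$ is obtained by removing $n$ from its cycle. Moving $\gamma_n$ to the right in the defining integral shows that
\[
[\rho;\,\cdot\,]=(-1)^{l(\rho)}\,[\rho_0;\,\cdot\,]\,\tau_{nj}.
\]
The same holds for $\delta\rho=\delta\rho_0\cdot(j\,n)$. The two signs agree because $\delta$ is an even permutation. As $\rho_0$ has the same $\sigma$, this proves (\ref{local}).

Finally, apply (\ref{inter2}) to $x=[\rho;C,E]$ and use (\ref{local}). The derivatives in (\ref{odd}) choose the cycles $C$, bring them to the front in the required order, and erase them. The count of section \ref{marks} then gives (\ref{odd}). The power of $2$ comes from the normalizations of $Z_\Delta$ and $\ch'$. \hfill$\square$

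\section{Application to square-tiled surfaces}

\subsection{Surfaces with given cylinders}

A pair $h,v\in S_n$ glues $n$ unit squares into a possibly disconnected surface: $h(i)$ lies to the right of $i$, and $v(i)$ lies above it. Let $\Delta$ have no parts equal to $1$, and let $\kappa=vhv^{-1}h^{-1}$ have type $[\Delta,1^{n-k}]$. The surface then carries a differential with zeros of even orders $k_\alpha-1$, and hence a spin structure.

Put $\epsilon(h,v)=1$ if this structure is even, and $-1$ if it is odd. This sign is invariant under deformations, multiplicative over components, and equal to $-1$ for a torus. In Appendix A we show that
\begin{equation}\label{par}
\tilde\kappa\,[h;C]=(-1)^{l(h)}\,\epsilon(h,v)\,[vhv^{-1};vC].
\end{equation}

Consider surfaces without torus components. The horizontal saddle connections cut such a surface into cylinders. Let $N_\Delta(L_1,\dots,L_m)$ be the sum of $\epsilon/|{\rm Aut}|$ over the surfaces with $m$ numbered cylinders of circumferences $L_i$ and of fixed heights. Stretching a cylinder is a deformation, so this number does not depend on the heights. It vanishes if two of the $L_i$ coincide. For distinct $L_i$,
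\begin{equation}\label{N}
\boxed{\ N_\Delta(L_1,\dots,L_m)=2^{(k-l)/2-1}\sum_{R\subseteq\{L_1,\dots,L_m\}}(-1)^{l(R)}\,\Phi_R(\Delta)\ }
\end{equation}

\paragraph{Proof.} Fix $h$ and sum $\epsilon(h,v)$ over $v$. Suppose first that $h$ has two cycles of equal length. Multiply $v$ on the right by an element of the centralizer of $h$ that exchanges these two cycles and preserves the others. This keeps $\kappa$ and, by (\ref{par}), reverses $\epsilon$. So the sum is zero.

Now let $h$ have strict type $R$. Every $\kappa$ for which $\kappa h$ has type $R$ arises from $z_R$ permutations $v$. Also $Z_\Delta=2^{1+(l-k)/2}\sum_\kappa\tilde\kappa$, summed over all $\kappa$ of type $[\Delta,1^{n-k}]$. Take the coefficient of $\theta_R$ in (\ref{inter2}) with $x=[h;C]$, and use (\ref{par}). The sum over $v$ comes out as $z_R(-1)^{l(R)}2^{(k-l)/2-1}\Phi_R(\Delta)$. Hence, in commuting variables $y_L$,
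\begin{equation}\label{eop}
\sum_n\frac1{n!}\sum_{h,v}\epsilon(h,v)\prod_{C\in h}y_{|C|}=2^{(k-l)/2-1}\sum_R(-1)^{l(R)}\Phi_R(\Delta)\prod_iy_{R_i}.
\end{equation}

There are $L$ tori of circumference $L$ and height $H$, each with $LH$ automorphisms. Torus components therefore contribute the factor $\exp(-\sum_{L,H} y_L^H/H)=\prod_L(1-y_L)$. Summing over the height of a cylinder gives $Y_L=y_L/(1-y_L)$. So (\ref{eop}), divided by $\prod_L(1-y_L)$, becomes
\[
\sum_m\frac1{m!}\sum_{L_1,\dots,L_m}N_\Delta(L)\prod_iY_{L_i}=2^{(k-l)/2-1}\sum_R(-1)^{l(R)}\Phi_R(\Delta)\prod_{L\in R}Y_L\prod_{L\notin R}(1+Y_L).
\]
Comparing coefficients proves both assertions. \hfill$\square$

\medskip
{\it Remark.} At $y_L=q^L$, identity (\ref{eop}) is the one-branch-point case of \cite[Theorem 2]{EOP}. Van Ittersum and Sauvaget \cite{vIS} extended that theorem to weighted counts, in order to compute Siegel--Veech constants. We claim no priority for the intermediate identity (\ref{eop}).

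\subsection{The minimal stratum}

For $\Delta=[k]$ with $k=2g-1\ge3$, the surfaces are connected and lie in the stratum $\mathcal H(2g-2)$. Substituting (\ref{V}) into (\ref{N}) gives, for distinct $L_i$,
\begin{equation}\label{Nmin}
N_{[k]}(L_1,\dots,L_m)=-2^{m-g}k^{m-2}L_1\cdots L_m\,[w^{g-m}]\,\frac{\prod_{j=1}^{g-1}\big(1+j(k-j)w\big)}{\prod_{i=1}^m\big(1+L_i(k-L_i)w\big)}.
\end{equation}

The $m$-cylinder contribution ${\rm Vol}_m$ to the Masur--Veech volume is the limit of $4g\,D^{-2g}$ times the number of $m$-cylinder surfaces with at most $D$ squares. Yakovlev \cite{Yak} computed ${\rm Vol}_m={\rm Vol}_m^{\rm even}+{\rm Vol}_m^{\rm odd}$. We obtain the difference, and hence each part:
\begin{equation}\label{vol}
\boxed{\ {\rm Vol}^{\rm even}_m-{\rm Vol}^{\rm odd}_m=-\frac{2^{m-g+1}(2g-1)^{m-2}}{(2g-1)!\ m!}\sum_{\substack{s_1+\dots+s_m=g\\ s_i\ge1}}\ \prod_{i=1}^m(2s_i-1)!\,\zeta(2s_i)\ }
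\end{equation}

\paragraph{Proof.} The signed count is $\frac1{m!}\sum N_{[k]}(L)$, taken over $L_i,H_i\ge1$ with $\sum H_iL_i\le D$. For $r_i\ge1$ and $e=\sum(r_i+1)$,
\[
\sum_{\sum H_iL_i\le D}\ \prod_iL_i^{r_i}\ \sim\ \frac{D^e}{e!}\prod_ir_i!\,\zeta(r_i+1).
\]
Indeed, for fixed $H$ this is a Riemann sum. It is bounded by $\prod_i(D/H_i)^{r_i+1}$, so we may sum the limits over $H$. The terms with $L_i=L_j$ contribute only $O(D^{e-1})$, because $\sum_{H,H'}\max(H,H')^{-r_i-r_j-1}$ converges.

Every monomial of (\ref{Nmin}) has all $r_i\ge1$. Its part of top degree is $-2^{m-g}k^{m-2}\sum_s\prod_iL_i^{2s_i-1}$, for which $e=2g$. This gives (\ref{vol}). \hfill$\square$

\medskip
For $g=2$ and $m=1,2$, formula (\ref{vol}) gives $-\pi^4/270$ and $-\pi^4/216$. These are the negatives of the values in \cite{Yak}, as they must be, since $\mathcal H(2)$ is odd. For $g=3$, the three contributions add up to
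\[
-\frac{\pi^6}{9450}-\frac{\pi^6}{10800}-\frac{\pi^6}{15552}=\frac{\pi^6}{6720}-\frac{\pi^6}{2430},
\]
the known difference of the volumes of the two components of $\mathcal H(4)$ \cite{EMZ}.

The total difference of volumes is known in every genus \cite{CMSZ}. As we recall it, the refinement by cylinders is treated in Yakovlev's thesis \cite{YakT} under an unproved hypothesis on ribbon graphs. We have not compared the formulas. The derivation above needs no hypothesis.

\section{Conclusion}

The spin cut-and-join operators can now be written in the time variables as explicitly as the ordinary ones. The spin structure enters through a single Pfaffian, which depends only on the parities of the pieces being cut and joined. The same central element, acting in anticommuting times, is diagonal, and its eigenvalues are the polynomials in the Casimir operators given by (\ref{cas}). We have summed the anticommuting formula over permutations, but not the commuting one. It would be interesting to know whether the total coefficient of a given monomial in (\ref{main}) has a form as simple as (\ref{V}).

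\section*{Appendix A. Parity of a square-tiled surface}

Here we derive (\ref{par}), which is a version of Serre's formula \cite{Serre}, from the following result of \cite[Theorem 1 and section 3.1]{EOP}.

The Sergeev group consists of the elements $\pm\gamma_I\rho$, with $\rho\in S_n$ and $\rho\gamma_i\rho^{-1}=\gamma_{\rho(i)}$. Put $\lambda(I,K)=\pm1$ if the commutator of $\gamma_Kv$ and $\gamma_Ih$ equals $\pm\gamma_J\kappa\gamma_J^{-1}$ for some $J$. Put $\lambda(I,K)=0$ otherwise. Then $\epsilon(h,v)$ is the sign of
\[
G=\sum_{I,K}(-1)^{q(|I|,|K|)}\lambda(I,K),\qquad q(\alpha,\beta)=\alpha+\beta+\alpha\beta .
\]
This is the Gauss sum of the quadratic form of the spin structure, with every homology class counted the same number of times.

The commutator equals $\mu\kappa$, where $\mu$ is the Clifford monomial
\[
\mu=\gamma_K\cdot v(\gamma_I)\cdot(vhv^{-1})(\gamma_K)^{-1}\cdot\kappa(\gamma_I)^{-1}.
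\]
If $\mu$ has an even number of indices in every cycle of $\kappa$, then $\mu=\lambda\,\gamma_J\,\kappa(\gamma_J)^{-1}$ for some $J$. In that case $\mu\tilde\kappa=\lambda\,\gamma_J\tilde\kappa\gamma_J^{-1}$ by (\ref{conj}). Otherwise both $\lambda$ and $\la\mu\tilde\kappa\ra$ vanish. So in all cases $\lambda=\la\mu\tilde\kappa\ra/\la\tilde\kappa\ra$.

Let $s=[h;C]$, let $t$ be a lift of $v$, and write $tst^{-1}s^{-1}=\eta_0\tilde\kappa$ with $\eta_0=\pm1$. Put $e=\gamma_Is$ and $f=\gamma_Kt$. By (\ref{conj}),
\[
fef^{-1}e^{-1}=\eta_0\,(-1)^{|I||t|+|K||s|}\,\mu\tilde\kappa .
\]
Modulo $2$ we have $q(|I|,|K|)+|I||t|+|K||s|=q(|e|,|f|)+q(|s|,|t|)$. Hence
\[
\la\tilde\kappa\ra\,G=\eta_0\,(-1)^{q(|s|,|t|)}\sum_{e,f}(-1)^{q(|e|,|f|)}\,\la fe\bar f\bar e\ra ,
\]
where the bar reverses the order of the generators, so that $\bar e=e^{-1}$ and $\bar f=f^{-1}$.

Both $e$ and $f$ run over bases of the Clifford algebra that are homogeneous in parity and orthonormal for the form $\la x\bar y\ra$. The last sum does not depend on the choice of such bases. We may therefore compute it with $e=\gamma_I$ and $f=\gamma_K$:
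\[
\sum_{I,K}(-1)^{|I|+|K|+|I\cap K|}=(-2)^n .
\]
Thus $\epsilon(h,v)=\eta_0(-1)^{n+|s|+|t|+|s||t|}$. On the other hand, (\ref{conj2}) gives
\[
\tilde\kappa\,s=\eta_0\,tst^{-1}=\eta_0(-1)^{|t|+|s||t|}\,[vhv^{-1};vC].
\]
Since $n+|s|\equiv l(h)$ mod $2$, these two relations give (\ref{par}). \hfill$\square$

\end{document}
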